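\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools,hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quadratic fields of $3$-rank at least $2$]{Counting real and imaginary quadratic fields of $3$-rank at least $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

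\begin{document}
\begin{abstract}
We show that $\gg X^{2/3}\log X$ real quadratic fields of discriminant at most $X$ have a class group of $3$-rank at least $2$, which doubles the exponent of Luca and Pacelli. The same bound holds for imaginary quadratic fields.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a quadratic field. Genus theory determines the $2$-rank of the class group $\Cl(k)$, but much less is known about its $3$-rank, the dimension of $\Cl(k)[3]$ over $\F_3$. Write $\calN_r^+(X)$ and $\calN_r^-(X)$ for the numbers of real and of imaginary quadratic fields with absolute discriminant at most $X$ and $3$-rank at least $r$. The heuristics of Cohen and Lenstra \cite{CL} predict that both have order of magnitude $X$ for every $r$, and it is a long-standing problem to find lower bounds approaching this.

Davenport and Heilbronn \cite{DH} computed the mean size of $\Cl(k)[3]$. Following work of Murty \cite{Murty} and Soundararajan \cite{Sound}, Heath-Brown \cite{HB} proved that $\calN_1^\pm(X)\gg X^{9/10-\varepsilon}$. For $3\le r\le5$ there are bounds with small exponents, due to Levin, Yan and Wiljanen \cite{LYW} and to Kulkarni and Levin \cite{KL}.

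In the first non-cyclic case $r=2$, Luca and Pacelli \cite{LP} showed that $\calN_2^\pm(X)\gg X^{1/3}$. For imaginary fields this was improved to $X^{1/2-\varepsilon}$ by Yu \cite{Yu}, and then to $X^{2/3}$ by Lee, Lee and Yoo \cite{LLY}; see the account in \cite{BLT}. For real fields we know of no published improvement of the exponent $1/3$. The real case is the stronger one: by Scholz's reflection theorem \cite{Scholz}, a lower bound for real fields implies one for imaginary fields, while in the other direction the rank may drop by one.

\subsection{Main Result}
For a non-zero integer $D$, let $E_D/\Q$ be the elliptic curve $v^2=u^3-432D$.

\begin{theorem}\label{thm:main}
For all sufficiently large $X$,
\[
        \calN_2^+(X)\gg X^{2/3}\log X
        \qquad\text{and}\qquad
        \calN_2^-(X)\gg X^{2/3}\log X .
\]
More precisely, fix a sign and a finite set $\Sigma$ of primes. For each $p\in\Sigma$ prescribe one of the types split, inert or ramified, the last being allowed only if $p\ge5$. Then there are $\gg_\Sigma X^{2/3}\log X$ square-free integers $D\equiv1\pmod4$ of the given sign, with $|D|\le X$, such that
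\begin{enumerate}
\item each $p\in\Sigma$ has the prescribed type in $\Q(\sqrt D)$;
\item the class group of $\Q(\sqrt D)$ has $3$-rank at least $2$;
\item the group $E_D(\Q)$ has rank at least $2$.
\end{enumerate}
\end{theorem}

For real fields this doubles the known exponent. For imaginary fields it gains a factor $\log X$ over \cite{LLY}, whose results we do not use. In both cases it falls short of the conjectured order of magnitude $X$. Part (3) may be compared with the $\gg X^{1/3}$ sextic twists of rank at least $3$ found by Stewart and Top \cite{ST}.

Our fields come from pairs of monogenic cubic fields with a common discriminant, and for these we determine the exact order of magnitude. For $(A,B)\in\Z^2$ put
\[
        f_{A,B}(t)=t^3-At+B,\qquad \Delta(A,B)=4A^3-27B^2,
\]
and call $H(A,B)=\max\{|A|^{1/2},|B|^{1/3}\}$ the \textit{height} of $f_{A,B}$. Let $\calM^\pm(T)$ be the set of integers $D$ with $\pm D>0$ for which there are two non-isomorphic cubic fields of discriminant $D$, each having ring of integers of the form $\Z[t]/(f_{A,B})$ with $H(A,B)\le T$.

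\begin{theorem}\label{thm:sharp}
For either sign and all sufficiently large $T$, we have $\#\calM^\pm(T)\asymp T^4\log T$.
\end{theorem}

\subsection{Methodology}
The idea of obtaining several ideal classes from several integral points on one curve $\Delta(A,B)=D$ goes back to Yamamoto \cite{Yam} and Craig \cite{Craig}. We parametrise pairs of such points according to the slope of the chord joining them. For each denominator $q$ of the slope we obtain weighted homogeneous polynomials $A^\pm$ and $B^\pm$, of weights $4$ and $6$, in four variables of weights $1,1,3,3$. The common discriminant has weight $12$, so there are about $X^{8/12}/q$ parameters with $|D|\le X$. Summing over small $q$ produces the logarithm. Up to normalisation, the family of Yu \cite{Yu} (see also \cite{CS}) is the part of ours in which the slope is a fixed square.

The difficulty is to show that these parameters give many \emph{different} fields. As in \cite{Sound} and \cite{Yu}, one would like to apply the Cauchy--Schwarz inequality. Done directly, this asks for a sharp bound for an equation of weight $12$ in eight variables. We instead factor the map from parameters to discriminants as
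\[
        \text{parameters}\longrightarrow (A^+,B^+)\longrightarrow D
\]
and treat the two arrows separately. Once two slopes are fixed, coincidences for the first arrow lie on a quadric surface with no rational line, and so are rare. Coincidences for the second arrow are bounded by counting all pairs of cubic polynomials with equal discriminant. Nothing is lost here, because our family already accounts for a positive proportion of those pairs.

The same factorisation makes the square-free sieve unconditional. Small primes are removed among the parameters, and large primes among the cubic polynomials, where we can count the underlying cubic fields.

\subsection{Outline}
Section \ref{sec:param} contains the parametrisation and the criterion for $3$-rank at least $2$. In Section \ref{sec:box} we choose a region for the parameters and study the first arrow. Section \ref{sec:cubics} gives two upper bounds for cubic polynomials, one of which controls the second arrow. Section \ref{sec:local} treats the congruence conditions. We carry out the sieve and prove both theorems in Section \ref{sec:sieve}.

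\section{The parametrisation}\label{sec:param}

We first explain how a pair of cubic polynomials gives rise to ideal classes. Note that every complex root of a polynomial $f_{A,B}$ of height at most $T$ has absolute value at most $2T$.

\begin{proposition}\label{prop:criterion}
Let $c>0$, and let $T$ be sufficiently large in terms of $c$. Suppose that $(A,B),(A',B')\in\Z^2$ have height at most $T$, that $A\ne A'$, and that
\[
        D=\Delta(A,B)=\Delta(A',B')
\]
is square-free with $|D|\ge cT^6$. Then $D\equiv1\pmod 4$, and $\Z[t]/(f_{A,B})$ and $\Z[t]/(f_{A',B'})$ are the rings of integers of two non-isomorphic cubic fields of discriminant $D$. Moreover, $\Q(\sqrt D)$ has $3$-rank at least $2$, and $E_D(\Q)$ has rank at least $2$.
\end{proposition}

\begin{proof}
Since $4\nmid D$, the integer $B$ is odd, and so $D\equiv1\pmod4$. If $f_{A,B}$ had an integer root $t_0$, we would have
\[
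        D=(3t_0^2-A)^2(4A-3t_0^2).
\]
As $D$ is square-free, this would force $|D|=|4A-3t_0^2|\le16T^2$, which is false for large $T$. Hence $f_{A,B}$ defines a cubic field $K$, with ring of integers $\Z[t]/(f_{A,B})$ and discriminant $D$. In the same way $f_{A',B'}$ defines a field $K'$.

Suppose that $K\cong K'$, and let $\theta,\theta'\in K$ be roots of the two polynomials. The discriminant of the triple $1,\theta,\theta'$ is an integer multiple of $D$, and is $O(T^4)$. It therefore vanishes, so $\theta'=a+b\theta$ with $a,b\in\Q$. Comparing traces gives $a=0$, and comparing discriminants gives $b^6=1$. Then $A'=b^2A=A$, a contradiction.

By a theorem of Hasse \cite{Hasse}, the number of isomorphism classes of cubic fields of fundamental discriminant $D$ is $(3^r-1)/2$, where $r$ is the $3$-rank of $\Q(\sqrt D)$. Thus $r\ge2$.

Finally, put $k=\Q(\sqrt D,\sqrt{-3})$. As $-3D$ is not a rational square, descent by $3$-isogeny \cite[\S8.4]{Cohen} gives a homomorphism
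\[
        E_D(\Q)\longrightarrow k^\times/k^{\times3},\qquad (u,v)\longmapsto v+12\sqrt{-3D}.
\]
The points $(12A,108B)$ and $(12A',108B')$ lie on $E_D$. By Cardano's formula, the cube roots of their images generate the cubic extensions $Kk$ and $K'k$ of $k$. These extensions are distinct. Indeed, $Kk/\Q$ is Galois of degree $12$, so its cubic subfields correspond to Sylow $2$-subgroups and are all isomorphic to $K$. By Kummer theory the two images are independent, and so $E_D(\Q)/3E_D(\Q)$ has dimension at least $2$. A rational point of order $3$ would have $u=0$ or $u^3=1728D$, and neither is possible for square-free $D$ with $|D|>3$. Hence the rank is at least $2$.
\end{proof}

We now construct such pairs. Let $P=(r,s,x,y)$ and put
\[
        \alpha=r+s\sqrt{-27},\qquad \beta=x+y\sqrt{-27},
\]
with norms $\Nm\alpha=r^2+27s^2$ and $\Nm\beta=x^2+27y^2$. Then $\alpha\beta=S+M\sqrt{-27}$, where
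\[
        S=rx-27sy,\qquad M=ry+sx.
\]
For a positive integer $q$ we define
\begin{equation}\label{eq:AB}
        A^\pm=S\pm9M,\qquad
        B^\pm=q\,\Nm\beta\pm\frac{2M}{q}\,\Nm\alpha .
\end{equation}
These are integers whenever $P\in\Z^4$ and $q\mid M$.

\begin{lemma}\label{lem:identity}
We have $\Delta(A^+,B^+)=\Delta(A^-,B^-)$.
\end{lemma}

\begin{proof}
Since $\Nm\alpha\,\Nm\beta=S^2+27M^2$, we find that
\[
        (A^+)^3-(A^-)^3=54M(S^2+27M^2),\qquad
        (B^+)^2-(B^-)^2=8M(S^2+27M^2).
\]
The claim follows from $4\cdot54=27\cdot8$.
\end{proof}

We write $\Delta_q(P)$ for this common value.

\begin{remark}
Taking $q=1$ and $P=(5,0,14,1)$ gives the polynomials $t^3-115t+473$ and $t^3-25t-27$, both of discriminant $42817=47\cdot911$.
\end{remark}

Suppose that $\alpha\ne0$ and put $\lambda=\Nm\alpha/q$. The chord through the points $(A^\pm,B^\pm)$ has slope $2\lambda/9$. Write $A=A^+$ and $B=B^+$, and set
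\[
        W=108M-9A+\lambda^2 .
\]
From \eqref{eq:AB} we get $\lambda B=(A-9M)^2+27M^2+2\lambda^2M$. Completing the square in $M$ gives
\begin{equation}\label{eq:slope}
        108\lambda B=W^2+27A^2+18\lambda^2A-\lambda^4 .
\end{equation}
For fixed $q$ and $\alpha$, the linear map $(x,y)\mapsto(A,M)$ has determinant $\Nm\alpha$. Hence $(A,W)$ is a system of affine coordinates on the $(x,y)$-plane, over any field in which $6q\,\Nm\alpha$ is invertible.

\section{A box in \texorpdfstring{$\R^4$}{R4}}\label{sec:box}

Fix the sign in Theorem \ref{thm:main}. We have
\begin{equation}\label{eq:special}
        \Delta_1(1,0,x,0)=x^3(4-27x),
\end{equation}
which takes both signs. We can therefore fix a closed cube $\Omega\subset\R^4$, with sides of length $\eta>0$ parallel to the axes, on which $M\ne0$ and $\Delta_1$ is non-zero of the given sign. Write $\Omega=\Omega_1\times\Omega_2$ with $\Omega_1,\Omega_2\subset\R^2$. For $Y\ge1$ define
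\[
        \Omega(q,Y)=\bigl(Yq^{1/2}\,\Omega_1\bigr)\times\bigl(Y^3q^{-1/2}\,\Omega_2\bigr).
\]
The values of $A^\pm$ and $B^\pm$ at a point of $\Omega(q,Y)$ are $Y^4$ and $Y^6$ times their values, for $q=1$, at the corresponding point of $\Omega$. Hence there are constants $c_1,c_2,c_3>0$ such that every $P\in\Omega(q,Y)$ satisfies
\begin{equation}\label{eq:sizes}
        A^+\ne A^-,\qquad H(A^\pm,B^\pm)\le c_1Y^2,\qquad
        c_2Y^{12}\le|\Delta_q(P)|\le c_3Y^{12},
\end{equation}
and $\Delta_q(P)$ has the given sign. Also $\alpha\beta\ne0$, because $M\ne0$.

Let $\calT(Y)$ be the set of pairs $(q,P)$ with
\[
        1\le q\le Y^{1/5},\qquad P\in\Omega(q,Y)\cap\Z^4,\qquad q\mid M,\qquad \gcd(q,\Nm\alpha)=1,
\]
and define $\Phi\colon\calT(Y)\to\Z^2$ by $\Phi(q,P)=(A^+,B^+)$. We call $(q,P)$ \textit{sifted} if $p^2\nmid\Delta_q(P)$ for all primes $p\le Y^{5/2}$. To bound the fibres of $\Phi$ we need a simple estimate for quadrics.

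\begin{lemma}\label{lem:quadric}
Let $L\ge2$, and let $G\in\Z[z_1,z_2,z_3]$ have degree $2$ and coefficients of absolute value at most $L^C$. Suppose that the quadratic part of $G$ is non-degenerate, and that the determinant of the homogenisation of $G$ is not a square in $\Q$. Then $G$ has $O_{C,\varepsilon}(L^{1+\varepsilon})$ integer zeros with $\max|z_i|\le L$.
\end{lemma}

\begin{proof}
The surface $G=0$ contains no line defined over $\Q$. Otherwise the homogenisation of $G$ would have a totally isotropic plane, so it would be hyperbolic and have square determinant.

The dual of the quadratic part of $G$ cannot vanish at all of the linear forms $z_i$ and $z_i+z_j$ with $i\ne j$. After a unimodular change of variables with bounded entries, we may therefore assume that the quadratic part is non-degenerate on the plane $z_3=0$. Fix one of the $O(L)$ values of $z_3$. Completing squares and clearing denominators turns $G=0$ into
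\[
        U^2-dV^2=m,\qquad d\ne0,
\]
where $U,V,d,m$ are integers of size $L^{O_C(1)}$ and $(U,V)$ determines $(z_1,z_2)$.

If $m=0$, then $d$ is not a square, as there is no rational line. Hence $U=V=0$. If $m\ne0$ and $d$ is a square, there are $O(L^\varepsilon)$ solutions by the divisor bound. In the remaining case, $U+V\sqrt d$ generates one of $O(L^\varepsilon)$ ideals of norm $|m|$ in $\Q(\sqrt d)$, and each ideal has $O(\log L)$ generators of the permitted size.
\end{proof}

\begin{proposition}\label{prop:first-arrow}
Let $Y$ be large, and let $\calG\subset\calT(Y)$ consist of sifted elements. The number of ordered pairs of elements of $\calG$ with the same image under $\Phi$ is at most
\[
        12\,\#\calG+O_\varepsilon(Y^{39/5+\varepsilon}).
\]
\end{proposition}

\begin{proof}
Let $(q,P)$ and $(q',P')$ have the same image $(A,B)$. We mark all quantities attached to the second element with a dash.

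Suppose first that $\delta=\lambda-\lambda'\ne0$. There are $O(\sum_{q\le Y^{1/5}}qY^2)=O(Y^{12/5})$ choices for each of $(q,\alpha)$ and $(q',\alpha')$, and we fix them. Eliminating $B$ between the two instances of \eqref{eq:slope} gives
\begin{equation}\label{eq:quadric}
        \lambda'W^2-\lambda W'^2-3\delta Z^2=\lambda\lambda'\delta^3,
        \qquad\text{where } Z=3A-\lambda\lambda'.
\end{equation}
The vector $(x,y,x',y')$ lies in the hyperplane $A=A'$ of $\Q^4$, on which $(Z,W,W')$ is a system of affine coordinates. The quadratic part of \eqref{eq:quadric} is non-degenerate, and its homogenisation has determinant
\[
        \lambda'\cdot(-\lambda)\cdot(-3\delta)\cdot(-\lambda\lambda'\delta^3)=-3(\lambda\lambda'\delta^2)^2,
\]
which is not a square. Both properties are preserved by rational affine changes of coordinates and by scaling the equation. Some three of $x,y,x',y'$ also form coordinates on the hyperplane, and they are integers of size $O(Y^3)$. In these coordinates, \eqref{eq:quadric} can be written with integer coefficients of size $Y^{O(1)}$. Lemma \ref{lem:quadric} gives $O(Y^{3+\varepsilon})$ solutions. Hence there are $O(Y^{24/5+3+\varepsilon})$ pairs with $\lambda\ne\lambda'$.

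Now fix $(q,P)$ and suppose that $\lambda'=\lambda$. The fraction $\Nm\alpha/q$ is in lowest terms, so $q'=q$ and $\Nm\alpha'=\Nm\alpha$. By \eqref{eq:slope} we have $W'=\pm W$. This leaves at most two values for $M'$, and hence for the product $\alpha'\beta'$. We claim that this product determines $\alpha'$ up to one of the six units of $\Z[\omega]$, where $\omega$ is a primitive cube root of unity. This gives at most $12$ possibilities for $(q',P')$, as required.

If the claim fails, we have $\alpha'\beta'=\alpha''\beta''$, where $\alpha'$ and $\alpha''$ have the same norm but generate different ideals. Then there is a split prime $p=\pi\bar\pi$ with
\[
        v_\pi(\alpha')>v_\pi(\alpha''),\qquad v_{\bar\pi}(\alpha')<v_{\bar\pi}(\alpha'').
\]
It follows that $\pi\mid\alpha'$ and $\bar\pi\mid\beta'$. Since $p\ge7$, the prime $p$ divides each of $S'$, $M'$, $\Nm\alpha'$ and $\Nm\beta'$. Thus $p$ divides $A$ and $B$, and $p^2\mid\Delta(A,B)$. But $p\le\Nm\alpha'\ll Y^{11/5}$, so this is impossible for a sifted element.
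\end{proof}

\section{Upper bounds for cubic polynomials}\label{sec:cubics}

The divisor bound gives the next estimate with $T^\varepsilon$ in place of $\log T$. To get the correct order we use lattices.

\begin{proposition}\label{prop:pairs}
For $T\ge2$, there are $O(T^4\log T)$ pairs $(A,B),(A',B')\in\Z^2$ of height at most $T$ with $A\ne A'$ and $\Delta(A,B)=\Delta(A',B')$.
\end{proposition}

\begin{proof}
Put $g=\gcd(A,A')$ and $\gamma=(A-\omega A')/g$. Then $\gamma\in\Z[\omega]$ is primitive, that is, not divisible by a rational prime. Define $\ell\colon\Z[\omega]\to\Z$ by $\ell(a+b\omega)=a+b$. With $U=|B-B'|$ and $V=27|B+B'|$, equality of the discriminants gives
\[
        UV=4|A^3-A'^3|=4g^3\,|\ell(\gamma)|\,\Nm\gamma\ne0 .
\]
We can therefore write $U=u_0u_1u_2$ and $V=v_0v_1v_2$ in positive integers, with
\[
        u_0v_0=4g^3,\qquad u_1v_1=|\ell(\gamma)|,\qquad u_2v_2=\Nm\gamma .
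\]
Being primitive, $\gamma$ is a unit times a product of primes of $\Z[\omega]$ of prime norm. Hence $\gamma=\xi\zeta$ with $\xi$ and $\zeta$ primitive, $\Nm\xi=u_2$ and $\Nm\zeta=v_2$. The data $g,u_0,u_1,v_1,\xi,\zeta$ determine the original pair up to four choices of signs.

Fix $g$ and $u_0$. Restrict $u_1$, $v_1$, $|\xi|$ and $|\zeta|$ to dyadic intervals, whose left endpoints $U_1,V_1,L_1,L_2\ge1$ are powers of $2$. There are $O(U_1L_1^2)$ choices for $(u_1,\xi)$. If $\xi=a+b\omega$, then $\ell(\xi)=a+b$ and $\ell(\omega\xi)=a-2b$ have greatest common divisor $1$ or $3$. So the condition $u_1\mid\ell(\xi\zeta)$ confines $\zeta$ to a sublattice of $\Z[\omega]$ of index at least $u_1/3$, in which $\zeta$ is primitive. Moreover, $\zeta$ lies in the symmetric convex region
\[
        |\zeta|\le2L_2,\qquad |\ell(\xi\zeta)|\le4U_1V_1,
\]
whose area is $O(U_1V_1L_2/L_1)$. If this region contains two independent vectors of the sublattice, then the number of its vectors in the region is at most a constant times the area divided by the index. Otherwise the region contains at most two primitive vectors. In both cases there are $O(1+V_1L_2/L_1)$ choices for $\zeta$.

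The dyadic ranges thus contribute $O(U_1L_1^2+U_1V_1L_1L_2)$. By symmetry we may replace the first term by $V_1L_2^2$. Since
\[
        \min\{U_1L_1^2,V_1L_2^2\}\le (U_1V_1)^{1/2}L_1L_2,
\]
the contribution is $O(U_1V_1L_1L_2)$.

To sum this, put
\[
        J_1=U_1L_1^2,\qquad J_2=V_1L_2^2,\qquad J_3=\frac{U_1V_1}{L_1L_2},
\]
so that $U_1V_1L_1L_2=(J_1J_2)^{2/3}J_3^{1/3}$. Each $J_i$ is an integral power of $2$, and $(U_1,J_1,J_2,J_3)$ determines the dyadic ranges. If these ranges contain a solution, then
\[
        U_1\ll T^2,\qquad J_1\ll T^3/u_0,\qquad J_2\ll T^3/v_0,\qquad J_3\ll1 .
\]
There are $O(\log T)$ values of $U_1$, and the sums over the $J_i$ are geometric. The total for given $g$ and $u_0$ is therefore $O(g^{-2}T^4\log T)$. There are $O(g^{1/2})$ divisors $u_0$ of $4g^3$, so the sum over $g$ and $u_0$ converges.
\end{proof}

The second bound deals with large square factors.

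\begin{proposition}\label{prop:large-primes}
There are $O(Y^{47/6})$ pairs $(A,B)\in\Z^2$ of height at most $c_1Y^2$ such that $p^2\mid\Delta(A,B)$ for some prime $p>Y^{5/2}$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is large. A reducible $f_{A,B}$ is determined by $A$ and an integer root, so there are $O(Y^6)$ of these. There are also $O(Y^6)$ pairs with $AB=0$. The pairs with $AB\ne0$ and a common prime factor $p>Y^{5/2}$ number
\[
        \ll\sum_{p>Y^{5/2}}Y^{10}p^{-2}\ll Y^{15/2}.
\]

For any other pair, $f_{A,B}$ defines a cubic field $K$. If $p$ were totally ramified in $K$, then $f_{A,B}$ would be a cube modulo $p$, and $p$ would divide $A$ and $B$. Hence $p^2\nmid\disc K$. So $p$ divides the index of $\Z[t]/(f_{A,B})$ in $\mathcal O_K$, and $d=|\disc K|\ll Y^{12}/p^2\ll Y^7$.

Under the Minkowski embedding, the elements of $\mathcal O_K$ of trace zero form a lattice of rank $2$ and covolume $\gg d^{1/2}$. A non-zero element of this lattice generates $K$, so its discriminant is at least $d$ in absolute value and its length is $\gg d^{1/6}$. The lattice therefore has $O(Y^4d^{-1/2}+Y^2d^{-1/6})$ non-zero elements of length $O(Y^2)$, and this bounds the number of polynomials giving rise to $K$.

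By \cite{DH}, there are $O(z)$ cubic fields with $d\le z$. Partial summation over $d\ll Y^7$ gives a total of $O(Y^{4+7/2}+Y^{2+35/6})=O(Y^{47/6})$.
\end{proof}

\section{Local conditions}\label{sec:local}

We handle the smallest primes by fixing a residue class. Let $w\ge100$ be an integer exceeding every prime of $\Sigma$, and put $R=\prod_{p\le w}p^3$.

\begin{lemma}\label{lem:class}
There exists $P_0=(r_0,s_0,x_0,y_0)\in\Z^4$ with the following property. Suppose that $(q,P)\in\calT(Y)$, with $q\equiv1$ and $P\equiv P_0\pmod R$, and put $D=\Delta_q(P)$. Then $p^2\nmid D$ for all $p\le w$. If $D$ is square-free, each $p\in\Sigma$ has the prescribed type in $\Q(\sqrt D)$.
\end{lemma}

\begin{proof}
The congruences imply that $D\equiv\Delta_1(P_0)\pmod R$, so it suffices to choose $P_0$ modulo each $p^3$. For $p\le w$ outside $\Sigma$ we prescribe the type split.

For $p=2$ we use $\Delta_1(1,0,1,0)=-23\equiv1\pmod 8$ or $\Delta_1(0,0,1,0)=-27\equiv5\pmod8$. For odd $p$ we use \eqref{eq:special} with $p\nmid x$. If $p=3$, its value is congruent to $x$ modulo $3$, which gives both unramified types. If $p\ge5$, its value is $x^4(4x^{-1}-27)$. The second factor represents every class modulo $p^3$ that is not congruent to $-27$ modulo $p$. These classes include a non-zero quadratic residue, a non-residue and $p$ itself.
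\end{proof}

For the other primes we fix $q$ and $\alpha$, with $\gcd(q,\Nm\alpha)=1$, and let $\beta$ vary. Choose $(x_1,y_1)\in\Z^2$ with $q\mid ry_1+sx_1$, and put
\[
        F(i,j)=\Delta_q(r,s,\,x_1+qRi,\,y_1+qRj).
\]
This is a polynomial in $\Z[i,j]$ of degree $4$, in which the coefficient of $i^4$ is $-27q^6R^4$.

\begin{proposition}\label{prop:local}
Let $i$ and $j$ each run over at most $2n$ consecutive integers, and let $p$ be a prime with $w<p\le n$. The number of pairs $(i,j)$ with $p^2\mid F(i,j)$ is
\[
        O(n^2/p)\quad\text{if } p\mid q\,\Nm\alpha,
        \qquad\qquad
        O(n^2/p^2+n)\quad\text{if } p\nmid q\,\Nm\alpha .
\]
The implied constants are absolute.
\end{proposition}

\begin{proof}
We first check that $F$ is non-zero modulo $p$. If $p\nmid q$, this is clear from the coefficient of $i^4$. If $p\mid q$, then $A^+$ is constant modulo $p$, while
\[
        B^+\equiv 2R\,\Nm\alpha\cdot(si+rj)+\text{constant}\pmod p .
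\]
This is non-constant because $p\nmid\Nm\alpha$, so $F$ has degree $2$ modulo $p$. In both cases $F$ has at most $4p$ zeros in $\F_p^2$, which gives the first bound.

Now suppose that $p\nmid q\,\Nm\alpha$. We use the coordinates $(A,W)$ over $\overline\F_p$, in which $F=4A^3-27B^2$ with $B$ given by \eqref{eq:slope}. Then
\[
        \partial F/\partial W=-BW/\lambda .
\]
The equations $F=B=0$ force $A=0$ and $W^2=\lambda^4$. On the line $W=0$, the polynomial $F$ has degree $4$ in $A$. Hence the curve $F=0$ has finitely many singular points, and $F$ is square-free modulo $p$.

As $p>4$, it follows that $F$ is separable as a polynomial in $i$ over $\F_p(j)$. Its discriminant is thus a non-zero element of $\F_p[j]$ of bounded degree. If $j$ is not a root of this discriminant, Hensel's lemma leaves at most four classes of $i$ modulo $p^2$. Such pairs number $O(n(n/p^2+1))$. There are $O(n/p)$ other values of $j$, and for each of them $O(n/p)$ values of $i$ with $p\mid F(i,j)$. This proves the second bound.
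\end{proof}

\section{The sieve}\label{sec:sieve}

Proposition \ref{prop:local} is weaker at the primes dividing $q\,\Nm\alpha$, so we discard the pairs $(q,\alpha)$ with too many such primes. For a positive integer $m$ put
\[
        h(m)=\sum_{p\mid m,\ p>w}\frac1p .
\]
Consider the pairs $(q,\alpha)$ with
\begin{equation}\label{eq:outer}
        q\le Y^{1/5},\quad q\equiv1\ (\mathrm{mod}\ R),\quad
        (r,s)\in Yq^{1/2}\,\Omega_1,\quad (r,s)\equiv(r_0,s_0)\ (\mathrm{mod}\ R).
\end{equation}
We call such a pair \textit{admissible} if $\gcd(q,\Nm\alpha)=1$ and $h(q\,\Nm\alpha)\le w^{-1/2}$.

\begin{lemma}\label{lem:admissible}
If $Y$ is large in terms of $w$, the sum of $q^{-2}$ over the admissible pairs is $\gg_w Y^2\log Y$.
\end{lemma}

\begin{proof}
We let $Y\to\infty$ with $w$ fixed, and put $Q=Y^{1/5}$. Give each pair satisfying \eqref{eq:outer} the weight $q^{-2}$. For fixed $q$, each of $r$ and $s$ takes $n_q+O(1)$ values, where $n_q=\eta Yq^{1/2}/R$. These pairs have combined weight $(1+o(1))\eta^2Y^2/(R^2q)$. The total weight is therefore asymptotic to $\eta^2R^{-3}Y^2\log Q$, and it suffices to show that the admissible pairs carry at least half of it.

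Writing $q=pq'$, we find that
\[
        \sum_{\substack{q\le Q\\ q\equiv1\ (R)}}\frac{h(q)}q
        \le\sum_{p>w}\frac1{p^2}\Bigl(\frac{\log Q}R+2\Bigr).
\]
So the weighted mean of $h(q)$ is at most $1/w+o(1)$.

Let $p>w$ and fix $q$. For each $s$, the condition $p\mid\Nm\alpha$ leaves at most two classes of $r$ modulo $p$. It therefore holds for at most $(2+o(1))\,n_q(n_q/p+2)$ values of $\alpha$. Dividing by $p$ and summing over $w<p\le Y^3$ shows that the weighted mean of $h(\Nm\alpha)$ is at most $2/w+o(1)$. Summing instead over the primes dividing $q$, all of which lie in $(w,Q]$, shows that $\gcd(q,\Nm\alpha)>1$ for a proportion at most $3h(q)$ of the values of $\alpha$.

By Markov's inequality, the pairs which are not admissible carry a proportion at most $3w^{-1/2}+3w^{-1}+o(1)$ of the weight. As $w\ge100$, this is less than $1/2$ for large $Y$.
\end{proof}

Let $\calG(Y)$ be the set of sifted $(q,P)\in\calT(Y)$ with $q\equiv1$ and $P\equiv P_0\pmod R$.

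\begin{proposition}\label{prop:main-count}
If $w$ is a sufficiently large constant, then $\#\calG(Y)\gg_w Y^8\log Y$ for all large $Y$.
\end{proposition}

\begin{proof}
Fix an admissible pair $(q,\alpha)$, and consider the integer points $(x,y)\in Y^3q^{-1/2}\,\Omega_2$ with
\[
        (x,y)\equiv(x_0,y_0)\pmod R,\qquad ry+sx\equiv0\pmod q .
\]
Since $\gcd(r,s,q)=\gcd(q,R)=1$, these congruences define exactly $q$ classes modulo $qR$. The points in one class have the form $(x_1+qRi,\,y_1+qRj)$. Here each of $i$ and $j$ runs over between $n/2$ and $2n$ consecutive integers, where
\[
        n=\frac{\eta Y^3}{q^{3/2}R}\gg_w Y^{27/10}.
\]

By Lemma \ref{lem:class}, no value $F(i,j)$ is divisible by $p^2$ for a prime $p\le w$. By Proposition \ref{prop:local}, the number of $(i,j)$ with $p^2\mid F(i,j)$ for some $w<p\le Y^{5/2}$ is
\[
        \ll n^2h(q\,\Nm\alpha)+n^2\sum_{p>w}p^{-2}+nY^{5/2}
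        \ll n^2w^{-1/2}+nY^{5/2},
\]
with absolute implied constants. Choosing first $w$ and then $Y$ large makes this at most $n^2/8$. Each class has at least $n^2/4$ points, and so contributes at least $n^2/8$ elements to $\calG(Y)$.

Thus $(q,\alpha)$ contributes at least $qn^2/8\gg_w Y^6q^{-2}$ elements. We conclude by Lemma \ref{lem:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $w$ as in Proposition \ref{prop:main-count}; implied constants may now depend on $\Sigma$. By the Cauchy--Schwarz inequality and Propositions \ref{prop:first-arrow} and \ref{prop:main-count},
\[
        \#\Phi(\calG(Y))\ge\frac{(\#\calG(Y))^2}{12\,\#\calG(Y)+O(Y^{39/5+\varepsilon})}\gg Y^8\log Y .
\]
Let $\calP$ be the set of $(A,B)\in\Phi(\calG(Y))$ for which $\Delta(A,B)$ is square-free. The elements of $\calG(Y)$ are sifted, so Proposition \ref{prop:large-primes} shows that only $O(Y^{47/6})$ pairs are lost. Hence $\#\calP\gg Y^8\log Y$.

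Put $\calD=\Delta(\calP)$ and $T=c_1Y^2$. For $D\in\calD$, let $\rho(D)$ be the number of $(A,B)\in\Z^2$ of height at most $T$ with $\Delta(A,B)=D$. As $B$ must be odd, each value of $A$ that occurs gives exactly two solutions $(A,\pm B)$. By Lemma \ref{lem:identity} and \eqref{eq:sizes}, at least two values of $A$ occur. So $\rho(D)\ge4$, and the number of ordered pairs of solutions with $A\ne A'$ is
\[
        \rho(D)(\rho(D)-2)\ge\rho(D)^2/2 .
\]
A second application of Cauchy--Schwarz, together with Proposition \ref{prop:pairs}, gives
\[
        (\#\calP)^2\le\Bigl(\sum_{D\in\calD}\rho(D)\Bigr)^2
        \le\#\calD\sum_{D\in\calD}\rho(D)^2
        \ll\#\calD\cdot Y^8\log Y .
\]
Therefore
\begin{equation}\label{eq:final}
        \#\calD\gg Y^8\log Y .
\end{equation}

Each $D\in\calD$ is square-free, has the given sign, and satisfies $c_2Y^{12}\le|D|\le c_3Y^{12}$. Property (1) holds by Lemma \ref{lem:class}. The congruence $D\equiv1\pmod4$ and properties (2) and (3) hold by Proposition \ref{prop:criterion}. Taking $Y=(X/c_3)^{1/12}$ completes the proof.
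\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\Sigma=\emptyset$ and $Y=(T/c_1)^{1/2}$. Then $\calD\subset\calM^\pm(T)$ by Proposition \ref{prop:criterion}, and \eqref{eq:final} gives the lower bound. If $\Delta(A,B)=\Delta(A',B')$ and $A=A'$, then $B'=\pm B$ and the two polynomials define isomorphic fields. So every element of $\calM^\pm(T)$ arises from a pair counted in Proposition \ref{prop:pairs}, which gives the upper bound.
\end{proof}

\begin{remark}
Prescribing $j+2$ ramified primes and applying genus theory shows that, for any fixed $j$, there are $\gg_j X^{2/3}\log X$ quadratic fields of each signature whose class group contains $(\Z/3\Z)^2\times(\Z/2\Z)^j$. In particular, the bound of Theorem \ref{thm:main} holds for class groups containing $(\Z/6\Z)^2$.

Theorem \ref{thm:sharp} shows that no better bound can come from pairs of monogenic cubic fields with generators of height $O(X^{1/6})$. One could try to go further by allowing generators of index $a>1$. The missing ingredient is a bound for the overlap between the sets of discriminants obtained from different values of $a$.
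\end{remark}

\begin{thebibliography}{99}

\bibitem{BLT}
K.~Bartz, A.~Levin and A.~D.~Thamminana,
\emph{Counting imaginary quadratic fields with an ideal class group of $5$-rank at least $2$},
arXiv:2502.00845.

\bibitem{CS}
J.~Chattopadhyay and A.~Saikia,
\emph{On the $p$-ranks of the ideal class groups of imaginary quadratic fields},
arXiv:2112.00472.

\bibitem{Cohen}
H.~Cohen,
\emph{Number theory, Volume I: Tools and Diophantine equations},
Grad. Texts in Math. 239, Springer, 2007.

\bibitem{CL}
H.~Cohen and H.~W.~Lenstra, Jr.,
\emph{Heuristics on class groups of number fields},
Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{Craig}
M.~Craig,
\emph{A type of class group for imaginary quadratic fields},
Acta Arith. \textbf{22} (1973), 449--459.

\bibitem{DH}
H.~Davenport and H.~Heilbronn,
\emph{On the density of discriminants of cubic fields. II},
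Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{Hasse}
H.~Hasse,
\emph{Arithmetische Theorie der kubischen Zahlk\"orper auf klassenk\"orpertheoretischer Grundlage},
Math. Z. \textbf{31} (1930), 565--582.

\bibitem{HB}
D.~R.~Heath-Brown,
\emph{Quadratic class numbers divisible by $3$},
Funct. Approx. Comment. Math. \textbf{37} (2007), 203--211; corrigendum, \textbf{43} (2010), 227.

\bibitem{KL}
K.~Kulkarni and A.~Levin,
\emph{Hilbert's irreducibility theorem and ideal class groups of quadratic fields},
arXiv:2111.15582.

\bibitem{LLY}
S.~Lee, Y.~Lee and J.~Yoo,
\emph{Infinite families of class groups of quadratic fields with $3$-rank at least one: quantitative bounds},
Int. J. Number Theory \textbf{19} (2023).

\bibitem{LYW}
A.~Levin, S.~Yan and L.~Wiljanen,
\emph{Quadratic fields with a class group of large $3$-rank},
Acta Arith. \textbf{197} (2021), 275--292.

\bibitem{LP}
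F.~Luca and A.~Pacelli,
\emph{Class groups of quadratic fields of $3$-rank at least $2$: effective bounds},
J. Number Theory \textbf{128} (2008), 796--804.

\bibitem{Murty}
M.~R.~Murty,
\emph{Exponents of class groups of quadratic fields},
Topics in number theory, Math. Appl. 467, Kluwer, 1999, 229--239.

\bibitem{Scholz}
A.~Scholz,
\emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander},
J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\bibitem{Sound}
K.~Soundararajan,
\emph{Divisibility of class numbers of imaginary quadratic fields},
J. London Math. Soc. (2) \textbf{61} (2000), 681--690.

\bibitem{ST}
C.~L.~Stewart and J.~Top,
\emph{On ranks of twists of elliptic curves and power-free values of binary forms},
J. Amer. Math. Soc. \textbf{8} (1995), 943--973.

\bibitem{Yam}
Y.~Yamamoto,
\emph{On unramified Galois extensions of quadratic number fields},
Osaka J. Math. \textbf{7} (1970), 57--76.

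\bibitem{Yu}
G.~Yu,
\emph{Imaginary quadratic fields with class groups of $3$-rank at least $2$},
Manuscripta Math. \textbf{163} (2020), 569--574.

\end{thebibliography}

\end{document}
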